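\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\title{Five Items Suffice for Non-Monotonic Prices\\[.2cm] in Multi-Buyer Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When identical items are sold one at a time to two fully informed buyers, equilibrium prices never rise.
Narayan, Prebet and Vetta proved that with three buyers this fails, for every tie-breaking rule.
Their proof uses an eight-item instance found by computer and divides the tie-breaking rules into ten classes.
We give a short proof that can be checked by hand.
Our auction has three buyers, five items and weakly decreasing marginal valuations,
and its prices are $12,14,8,4,0$ in both the first-price and the second-price format.
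Two inductions solve it, and no classification of tie-breaking rules is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
The classical private values theory of Milgrom and Weber~\cite{MW00} predicts that identical lots sold in
succession have equal expected prices. Ashenfelter~\cite{Ash89} found that at wine auctions the later lots tend to be
cheaper, and this pattern is known as the {\em declining price anomaly}. Gale and Stegeman~\cite{GS01} showed that
strategic behaviour alone can produce it. With two buyers and full information, prices weakly decrease
at the equilibrium selected by iterated deletion of weakly dominated strategies.

With more buyers, a loser may care which rival wins. Each round is then an auction with
interdependent valuations, in the sense of Funk~\cite{Fun96} and of Jehiel and Moldovanu~\cite{JM96}.
Paes Leme, Syrgkanis and Tardos~\cite{PST12} solved such auctions by an ascending price mechanism,
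which determines the price but may need a tie-breaking rule to name the winner.
In this framework Narayan, Prebet and Vetta~\cite[Theorem~3.1]{NPV19} proved that every tie-breaking rule produces
non-monotonic prices on some sequential auction.
They compute the extensive form of an instance with three buyers and eight items, obtained by random search.
They then sort the $12{,}288$ tie-breaking rules for three buyers into ten classes, according to the node values that each rule induces.
Their experiments also record five-item violations for three particular rules, but those instances are not exhibited.

\subsection{Results and Overview of the Paper}
We give a simpler proof of this theorem. It keeps all the features of the original: three buyers,
weakly decreasing marginal valuations, both auction formats, every tie-breaking rule, and prices that rise and then fall.
Section~\ref{sec:model} defines the model. Nothing beyond these definitions is used in the proof.

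The idea is to make all positive marginal values large and nearly equal, and to let demand exceed supply by two.
One buyer wants three items and the other two want two each.
The large buyer can wait and take the last item for free.
If it wins earlier instead, every later item is fiercely contested and it earns only a small further profit.
That small profit is the price its rivals must pay to keep it waiting.
So prices rise as soon as the sale of an item to a rival increases this profit.
In Section~\ref{sec:example} we solve the contested subgames, where tie-breaking has no effect on utilities.
In Section~\ref{sec:general} we read off the prices.
We also show there that, if complementarities are allowed, a single three-item auction works for all rules at once.

Several ingredients come from earlier work. A large buyer who waits for its rivals to be satisfied appears in
Rodriguez~\cite{Rod09}, in Ahunbay, Lucier and Vetta~\cite[Example~2]{ALV20}, and in the instance of~\cite{NPV19}.
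The graph $A$ of Section~\ref{sec:general} is also the decisive tie in~\cite{NPV19}, and the closing exchange of two
buyers' labels is taken from there. Our contribution is the instances and their closed-form solution.

\section{The Sequential Auction Model}\label{sec:model}
We use the model and the equilibrium of~\cite{NPV19}, written in terms of forward utilities as in~\cite{ALV20}.

\subsection{Forward Utilities}
There are $n$ buyers and $T$ identical items, sold one per round. Buyer~$i$ has marginal value $v_i(\ell)\ge 0$ for its
$\ell$th item, and all values are common knowledge. A {\em node} $x=(x_1,\dots,x_n)$ lists how many items each buyer holds.
A win by buyer~$i$ leads to the child $x+e_i$, where $e_i$ is the $i$th unit vector.
The {\em forward utility} $u_i(x)$ is the value that buyer~$i$ acquires from $x$ onwards, less its payments from $x$ onwards.
It is zero when no item remains.

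At any other node, abbreviate $v_i=v_i(x_i+1)$ and define the {\em weights}
\[
w_{ij}=v_i+u_i(x+e_i)-u_i(x+e_j)\qquad (j\ne i).
\]
Thus $w_{ij}$ is the most that $i$ would pay to take the current item away from $j$.
If buyer~$i$ wins at price~$p$, then the vector of forward utilities is
\[
u(x)=u(x+e_i)+(v_i-p)\,e_i .
\]

\subsection{The Ascending Price Mechanism and Tie-Breaking Rules}
The price and the winner at a node are found as follows. A price $p$ rises from zero. Buyer~$i$ stays in as long as
$w_{ij}>p$ for some buyer $j$ who is still in, so one departure may trigger others at the same price.
The price at which a buyer leaves is its {\em dropout bid}.
Let $p^*$ be the largest dropout bid, and let $S^*$ be the set of buyers who leave at $p^*$.
The {\em overbidding graph} has vertex set $S^*$, and has an arc $(i,j)$ exactly when $w_{ij}>p^*$.
It is acyclic, because the buyers on a cycle would stay beyond $p^*$.

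A {\em tie-breaking rule} is a function $\tau$ that assigns to each labelled directed acyclic graph one of its
{\em sources}, that is, a vertex with no incoming arc~\cite[Section~4.1]{NPV19}.
The item goes to the buyer that $\tau$ selects from the overbidding graph, at price $p^*$.
Backward induction now determines the outcome at every node. The {\em price trajectory} is the sequence of prices on
the resulting path from the root. It is the same for first-price and second-price auctions.
In the last round $w_{ij}=v_i$, so a buyer with the highest value wins and pays the second highest value.

\begin{remark*}
These outcomes do arise from a subgame perfect equilibrium in both formats, by the following argument from~\cite{PST12}.
Let $i$ be the winner at a node. Every $k\neq i$ has $w_{ki}\le p^*$, since otherwise $k$ would stay as long as $i$ does and $(k,i)$ would be an arc.
If $p^*>0$, then some $j\in S^*$ has $w_{ij}\ge p^*$, since $i$ stayed until $p^*$.
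Let $i$ and $j$ bid $p^*$, let the others bid zero, and resolve equal bids in favour of $i$. (If $p^*=0$, everyone bids zero.)
No loser gains by outbidding $i$, and $i$ does not gain by bidding more or by conceding to $j$.
\end{remark*}

\section{An Auction with Five Items}\label{sec:example}
Our goal is the following form of the theorem of Narayan, Prebet and Vetta.

\begin{theorem}\label{thm:main}
For every tie-breaking rule and every $n\ge 3$, there is a sequential auction with $n$ buyers, five items and
weakly decreasing marginal valuations whose price trajectory is $12,14,8,4,0$.
\end{theorem}

The marginal valuations are
\[
\text{Buyer 1: }(107,107,107,0,0),\qquad
\text{Buyer 2: }(101,100,0,0,0),\qquad
\text{Buyer 3: }(103,103,0,0,0).
\]
Any further buyers have all values equal to zero.

Call a buyer {\em satiated} if it has no positive marginal value left. By backward induction, a satiated buyer has forward
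utility zero: all its weights are zero, so it leaves at price zero and can win only for free.
Consequently, if two unsatiated buyers have positive weights against each other, then the price is positive and the
satiated buyers can be ignored. This applies at every round considered below, except for one last round that we treat separately.
We therefore list weights only between unsatiated buyers.

It is convenient to name a node by its {\em residual demands}
\[
d=(d_1,d_2,d_3)=(3-x_1,\;2-x_2,\;2-x_3),
\]
and to write $u(d)$ for the forward utilities of Buyers 1, 2 and 3.
The root is $(3,2,2)$, a win by buyer~$i$ leads to $d-e_i$, and the number of items left is $t=d_1+d_2+d_3-2$.
We first solve the subgames in which Buyer~1 already holds an item.

\begin{lemma}\label{lem:contested}
Let $d\in\{0,1,2\}^3$ with $t\ge 0$. Under any tie-breaking rule, the forward utilities are as follows.
\[
\begin{array}{c|ccccc}
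\text{Case} & \mathrm{(i)} & \mathrm{(ii)} & \mathrm{(iii)} & \mathrm{(iv)} & \mathrm{(v)}\\ \hline
(d_2,d_3) & (0,\text{any}) & (1,0) & (1,1) & (1,2) & (2,\text{any})\\
u(d) & (4t,0,0) & (7t,0,0) & (4t,0,0) & (7d_1,0,3) & (6d_1,0,2d_3)
\end{array}
\]
\end{lemma}

\begin{proof}
We use induction on $t$. When $t=0$, case (iv) cannot occur and the other formulas give zero.
Let $t\ge 1$. Then at least two buyers are unsatiated.
By induction $u_2=0$ at each child, so the weights of Buyer~2 equal $101$ if $d_2=2$ and $100$ if $d_2=1$.

\smallskip\noindent
(i) Both children have utilities $(4(t-1),0,0)$, so $w_{13}=107$ and $w_{31}=103$.
Buyer~1 wins at price $103$ and gains $4$.

\smallskip\noindent
(ii) Here $d=(2,1,0)$ and this is the last round. Buyer~1 wins at price $100$ and gains $7$.

\smallskip\noindent
(iii) Here $t=d_1\in\{1,2\}$. Wins by Buyers 1, 2 and 3 lead to cases (iii), (i) and (ii), respectively. Hence
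\[
w_{12}=107,\qquad w_{13}=107+4(t-1)-7(t-1)\ge 104,\qquad w_{31}=w_{32}=103 .
\]
Buyer~2 leaves at $100$. Buyer~1 then wins at price $103$ and gains $4$.

\smallskip\noindent
(iv) If $d_1=0$, this is the last round, and Buyer~3 wins at price $100$ and gains $3$.
Otherwise, wins by Buyers 2 and 3 lead to cases (i) and (iii), both with utilities $(4d_1,0,0)$. Hence
\[
w_{12}=w_{13}=107+7(d_1-1)-4d_1>100,\qquad w_{31}=103+0-3=100 .
\]
All three buyers stay until $100$. At that price Buyer~2 leaves, and therefore so does Buyer~3.
Buyer~1 has an arc to each of them, so it wins at price $100$ and gains $7$.

\smallskip\noindent
(v) If Buyers 1 and 3 are both unsatiated, then $w_{13}=107-6=101$ and $w_{31}=103-2=101$.
So in any event everyone leaves by price $101$.
Moreover, some buyer has weight above $101$ against Buyer~2:
\[
\begin{array}{ll}
w_{12}=107+6(d_1-1)-7(d_1-1)\ge 106 & \text{if } d_3=0,\\
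w_{32}=103+0-0=103 & \text{if } d_3=1,\\
w_{32}=103+2-3=102 & \text{if } d_3=2.
\end{array}
\]
This buyer and Buyer~2 both stay until $101$. So the price is $101$, and Buyer~2 is not a source.
Either Buyer~1 wins and gains $6$, or Buyer~3 wins and gains $2$. Both outcomes give $u(d)=(6d_1,0,2d_3)$.
\end{proof}

\section{Non-Monotonic Prices under Every Tie-Breaking Rule}\label{sec:general}

\subsection{The Equilibrium Path}
It remains to solve the nodes $(3,b,c)$ with $b,c\in\{0,1,2\}$.
Put $P(b,c)=u_1(2,b,c)$, the further profit of Buyer~1 after winning at such a node.
Lemma~\ref{lem:contested} gives
\[
\begin{array}{c|ccc}
P(b,c) & c=0 & c=1 & c=2\\ \hline
b=0 & \mathbf{0} & \mathbf{4} & \mathbf{8}\\
b=1 & 7 & 8 & \mathbf{14}\\
b=2 & 12 & 12 & \mathbf{12}
\end{array}
\]
Observe that $4c=P(0,c)\le P(b,c)\le 14$ throughout.
Let $A$ be the graph on $\{1,2,3\}$ whose arcs are $(2,1)$ and $(3,1)$.

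\begin{lemma}\label{lem:path}
Suppose that $\tau(A)=2$. Then the price at $(3,b,c)$ is $P(b,c)$.
The winner is Buyer~$2$ if $b>0$, Buyer~$3$ if $b=0<c$, and Buyer~$1$ if $b=c=0$.
\end{lemma}

\begin{proof}
We use induction on $b+c$. At $(3,0,0)$ one item is left and only Buyer~1 values it, so Buyer~1 wins at price zero.

Let $b+c>0$. The induction hypothesis describes all play from a child of the form $(3,b',c')$.
Buyer~2 buys its $b'$ items at prices of at most $14$, then Buyer~3 buys its $c'$ items at prices $4c',\dots,4$,
and Buyer~1 takes the last item for free. At such a child, therefore,
\[
u_1=107,\qquad u_2\ge 0,\qquad u_3=\sum_{k=1}^{c'}(103-4k)\ge 0 .
\]
At the child $(2,b,c)$, Lemma~\ref{lem:contested} gives $u_2,u_3\le 4$.
So, for each unsatiated $j\in\{2,3\}$,
\[
w_{1j}=107+P(b,c)-107=P(b,c)>0,\qquad w_{j1}\ge 100+0-4>P(b,c).
\]
If Buyers 2 and 3 are both unsatiated, then also
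\[
w_{32}=103+u_3(3,b,c-1)-u_3(3,b-1,c)=103-(103-4c)=4c\le P(b,c).
\]
Thus all unsatiated buyers stay until $P(b,c)$. At that price Buyer~1 leaves, and the others follow.
So the price is $P(b,c)$, and Buyer~1 is not a source.

If only one of Buyers 2 and 3 is unsatiated, that buyer wins. If both are, the overbidding graph is either $A$,
or $A$ with the extra arc $(2,3)$. In the first case $\tau$ selects Buyer~2, and in the second Buyer~2 is the only source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sources of $A$ are $2$ and $3$. If $\tau(A)=2$, then by Lemma~\ref{lem:path} the five items are sold at the nodes
\[
(3,2,2),\quad (3,1,2),\quad (3,0,2),\quad (3,0,1),\quad (3,0,0),
\]
for prices $12,14,8,4,0$. If $\tau(A)=3$, exchange the valuations of Buyers 2 and 3.
The graph $A$ is unchanged when these two labels are exchanged.
The only property of $\tau$ that we used is that, on $A$, it selects the buyer with values $101$ and $100$.
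Hence the prices are again $12,14,8,4,0$.
\end{proof}

\subsection{Complementarities: Three Items and No Ties}\label{sec:complements}
The theorem as worded in~\cite{NPV19} does not restrict the valuations, although the instance there has weakly decreasing
marginal values. Without that restriction there is an even shorter proof, independent of the one above.

\begin{theorem}\label{thm:three}
Let three buyers have marginal valuations $(0,0,20)$, $(4,1,0)$ and $(0,3,0)$ for three items.
Under every tie-breaking rule the price trajectory is $4,5,4$.
\end{theorem}

\begin{proof}
Here we name nodes by the holdings $x$. The last round gives
\begin{gather*}
u(2,0,0)=(16,0,0),\qquad u(1,1,0)=u(1,0,1)=(0,1,0),\\
u(0,2,0)=(0,0,0),\qquad u(0,1,1)=(0,0,2),\qquad u(0,0,2)=(0,4,0).
\end{gather*}
The other four nodes are solved below. Each of their overbidding graphs has just one source.
\[
\begin{array}{c|cc|cc|cc|c|c|c}
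x & w_{12}&w_{13}&w_{21}&w_{23}&w_{31}&w_{32}&\text{Winner}&\text{Price}&u(x)\\ \hline
(1,0,0)&16&16&5&4&0&0&1&5&(11,0,0)\\
(0,1,0)&0&0&0&1&2&2&3&1&(0,0,1)\\
(0,0,1)&0&0&3&0&3&1&3&0&(0,4,3)\\
(0,0,0)&11&11&4&0&3&2&1&4&(7,0,0)
\end{array}
\]
So Buyer~1 pays $4$ at $(0,0,0)$, then $5$ at $(1,0,0)$, and finally $4$ at $(2,0,0)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
In the five-item auction, the first sale raises the profit that the waiting buyer could earn by competing, and the price rises with it.
We leave two questions open for weakly decreasing marginal valuations.
The first is whether five is the least possible number of items; the experiments of~\cite{NPV19} found no violation with fewer.
The second is whether one auction, with no exchange of labels, can have non-monotonic prices under all tie-breaking rules.

\end{document}
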